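\documentclass[12pt, a4paper]{article}

\usepackage{indentfirst}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[center]{titlesec}
\usepackage[colorlinks, linkcolor=blue, citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rmk}[lem]{Remark}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\eps}{\varepsilon}

\title{Sobolev Inequalities Under Asymptotically Nonnegative Curvature By Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By estimating one double integral in its two orders, we give a short proof of the Sobolev inequalities of Dong, Lin and Lu \cite{DLL} for domains and submanifolds under asymptotically nonnegative curvature, with the same constants. The proof keeps the Neumann problem of the ABP method. It needs no contact set, no Jacobian of a transport map, and no Riccati or Sturm comparison.
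\end{abstract}

\section{Introduction}

The sharp $L^1$ Sobolev inequality in $\mathbb{R}^n$ is the functional form of the isoperimetric inequality
$$
|\partial\Omega|\geq n|B^n|^{\frac1n}|\Omega|^{\frac{n-1}{n}},
$$
in which $B^n$ is the Euclidean unit ball. Cabr\'e \cite{Ca2} deduced the latter from a linear Neumann problem by the Alexandrov--Bakelman--Pucci (ABP) method. Brendle extended this method to submanifolds of Euclidean space \cite{Br1}, and then to domains and submanifolds in nonnegatively curved manifolds \cite{Br2}. Other approaches under nonnegative Ricci curvature use mean curvature flow in dimension three \cite{AFM} or optimal transport \cite{BK,Kr}. Dong, Lin and Lu \cite{DLL} carried Brendle's inequalities over to asymptotically nonnegative curvature in the sense of Abresch \cite{Ab}. The aim of this paper is a simpler proof of their inequalities.

Throughout, $n\geq2$, and $\lambda:[0,\infty)\to[0,\infty)$ is continuous and nonincreasing, with
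$$
b_0:=\int_0^\infty s\lambda(s)\,ds<\infty,\qquad b_1:=\int_0^\infty\lambda(s)\,ds<\infty.
$$
Let $(M,g)$ be a complete noncompact Riemannian manifold of dimension $m$ with a base point $o$. Its Ricci (resp. sectional) curvature is called asymptotically nonnegative if, at every $q\in M$,
$$
\mathrm{Ric}_q\geq-(m-1)\lambda(d(o,q))g\qquad(\text{resp. }\mathrm{Sec}_q\geq-\lambda(d(o,q))).
$$
Let $h$ solve $h''=\lambda h$ with $h(0)=0$ and $h'(0)=1$, and write $B_r(o)$ for the open geodesic ball. Under either condition the asymptotic volume ratio
\begin{equation}\label{avr}
\theta:=\lim_{r\to\infty}\frac{|B_r(o)|}{m|B^m|\int_0^rh^{m-1}(t)\,dt}
\end{equation}
is well defined \cite{Zhu}. The main theorem concerns domains.

\begin{thm}[\cite{DLL}]\label{thm-dom}
Suppose that $M$ has dimension $n$ and asymptotically nonnegative Ricci curvature. For every compact domain $\Omega\subset M$ with smooth boundary and every smooth $f>0$ on $\Omega$,
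$$
\int_{\partial\Omega}f+\int_\Omega|Df|+2(n-1)b_1\int_\Omega f
\geq n|B^n|^{\frac1n}\theta^{\frac1n}
\Big(\frac{1+b_0}{e^{2r_0b_1+b_0}}\Big)^{\frac{n-1}{n}}
\Big(\int_\Omega f^{\frac{n}{n-1}}\Big)^{\frac{n-1}{n}},
$$
where $r_0=\max_\Omega d(o,\cdot)$.
\end{thm}

The same argument proves its counterpart for submanifolds.

\begin{thm}[\cite{DLL}]\label{thm-sub}
Suppose that $M$ has dimension $n+p$, $p\geq2$, and asymptotically nonnegative sectional curvature. Let $\Sigma\subset M$ be a compact $n$-dimensional submanifold, with or without boundary, and let $H$ be the trace of its second fundamental form. For every smooth $f>0$ on $\Sigma$,
$$
\begin{aligned}
&\int_{\partial\Sigma}f+\int_\Sigma\sqrt{|D^\Sigma f|^2+f^2|H|^2}+2nb_1\int_\Sigma f\\
&\geq n\Big(\frac{(n+p)|B^{n+p}|}{p|B^p|}\Big)^{\frac1n}\theta^{\frac1n}
\Big(\frac{1+b_0}{e^{2r_0b_1+b_0}}\Big)^{\frac{n+p-1}{n}}
\Big(\int_\Sigma f^{\frac{n}{n-1}}\Big)^{\frac{n-1}{n}},
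\end{aligned}
$$
where $r_0=\max_\Sigma d(o,\cdot)$.
\end{thm}

The choice $f=1$ gives the isoperimetric inequalities of \cite{DLL}, and $\lambda\equiv0$ gives the inequalities of \cite{Br2}. The case of equality is discussed in Remark \ref{equality}.

The proof in \cite{DLL} follows \cite{Br2}; see \cite{Br3,IRV} for recent accounts of the method. It applies the area formula to the map $\Phi_r(x)=\exp_x(rDu(x))$ on a contact set, where $u$ solves a Neumann problem. Most of the work goes into bounding $\det D\Phi_r$. One excludes focal points, derives a matrix Riccati equation, and compares with solutions of auxiliary differential equations. A second route factors $D\Phi_r$ through the differential of $\exp_x$. It goes back to Cabr\'e \cite{Ca1} and to Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS}. Kwong, Lee and Ricci \cite{KLR} recently carried out this factorization on the normal bundle of a submanifold, under weaker curvature assumptions than those of Theorem \ref{thm-sub}. Their work is the closest to ours.

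Here $D\Phi_r$ is never computed. We put $F_q=u+d(\cdot,q)^2/2r$ and measure the set of pairs $(x,q)$ with $|DF_q(x)|<\eps$ in two ways. For fixed $x$, the points $q$ lie in the exponential image of a ball of radius $r\eps$, which gives an upper bound. For fixed $q$, the points $x$ nearly fill an ellipsoid around a minimum point of $F_q$, which gives a lower bound. Comparing the two bounds proves the theorem.

Several ingredients are borrowed. The Neumann problem, the minimization of $F_q$ and the thin shells of Section 3 come from \cite{Ca1,Ca2,Br1,Br2}. The $b_1$-term in the equation and the bounds \eqref{k} come from \cite{DLL}. Lemma \ref{comparison} is the classical Laplacian and volume comparison, proved with linear test fields as in \cite{KLR}. Detecting a zero of a random field by the volume of the set where the field is small is Kac's device \cite{Kac}, which underlies the Kac--Rice formula. Our contribution is to use it in place of the Jacobian computation. The proofs of both theorems assume only the solvability of the linear Neumann problem and textbook Riemannian geometry.

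\section{The case of domains}

Let $M$, $\Omega$, $f$ be as in Theorem \ref{thm-dom}, and abbreviate
$$
d_q=d(\cdot,q),\qquad\beta=2r_0b_1+b_0.
$$
About $r_0$ we use only that $d_o\leq r_0$ on $\Omega$. Since $t\mapsto t^{(n-1)/n}$ is subadditive, we may therefore treat each component separately and take $\Omega$ connected. Define $\mu\geq0$ by
\begin{equation}\label{mu}
\int_{\partial\Omega}f+\int_\Omega|Df|+2(n-1)b_1\int_\Omega f=n\mu\int_\Omega f^{\frac{n}{n-1}}.
\end{equation}
With $\nu$ the outward unit normal, this is the compatibility condition for
\begin{equation}\label{neumann}
\left\{
\begin{aligned}
&\mathrm{div}(fDu)=n\mu f^{\frac{n}{n-1}}-2(n-1)b_1f-|Df|&&\text{in }\Omega,\\
&\langle Du,\nu\rangle=1&&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
The right-hand side is Lipschitz, so there is a solution $u$ of class $C^2$ up to the boundary (see \cite[Section 6.7]{GT}).

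We recall the basic facts about the cut locus \cite[Chapter III]{Ch}. The cut time
$$
\tau(w)=\sup\{t\geq0:d(x,\exp_x(tw))=t|w|\}\in(0,\infty],\qquad w\in T_xM,
$$
is a Borel function on $TM$. The map $\exp_x$ is a diffeomorphism from $\{v\in T_xM:\tau(v)>1\}$ onto $M\setminus\Cut(x)$, and $\exp_x^{-1}$ will denote its inverse. The pairs $(x,q)$ with $q\notin\Cut(x)$ form an open symmetric subset of $M\times M$. On this set $d^2$ is smooth and $\frac12Dd_q^2(x)=-\exp_x^{-1}q$.

For $r>r_0$ and $q\in M$, consider on $\Omega$ the function
$$
F_q=u+\frac{d_q^2}{2r}.
$$
Its gradient is
\begin{equation}\label{grad}
DF_q(x)=Du(x)-\frac1r\exp_x^{-1}q\qquad\text{if }q\notin\Cut(x).
\end{equation}

\begin{lem}\label{minimum}
For almost every $r>r_0$ and almost every $q\in B_{r-r_0}(o)$, each minimum point $x$ of $F_q$ satisfies $x\notin\partial\Omega$ and $q\notin\Cut(x)$.
\end{lem}

\begin{proof}
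If $q\in B_{r-r_0}(o)$, then $d_q<r$ on $\Omega$. As we leave a boundary point in the direction $-\nu$, the function $u$ decreases at rate $1$, while $d_q^2/2r$ increases at rate at most $d_q/r<1$. Hence $x\notin\partial\Omega$.

Let $t\mapsto\exp_x(tw)$, $0\leq t\leq r$, be a shortest geodesic from $x$ to $q$. It minimizes $u(\eta(0))+\frac12\int_0^r|\eta'|^2$ among paths $\eta$ from $\Omega$ to $q$, so the first variation formula gives $w=Du(x)$. If $q\in\Cut(x)$, then $r=\tau(w)$. In that case $(q,r)$ lies in the image of the graph $\{(x,r):r=\tau(Du(x))\}$ under the map
$$
(x,r)\longmapsto\big(\exp_x(rDu(x)),r\big).
$$
The graph of a Borel function is a null set, and a $C^1$ map between manifolds of equal dimension sends null sets to null sets. Fubini's theorem finishes the proof.
\end{proof}

Curvature enters only through the next lemma.

\begin{lem}\label{comparison}
If $d(o,x)\leq r_0$, $q\notin\Cut(x)$ and $v=\exp_x^{-1}q$, then
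$$
\tfrac12\Delta d_q^2(x)\leq n+2(n-1)b_1|v|
\qquad\text{and}\qquad
|\det(D\exp_x)_v|\leq e^{(n-1)\beta}.
$$
\end{lem}

\begin{proof}
We may assume $\ell=|v|>0$. Put $\gamma(s)=\exp_x(sv/\ell)$, $\rho=d(o,x)$ and $k(s)=\lambda(|s-\rho|)$. On $[0,\ell]$ the triangle inequality gives $d(o,\gamma(s))\geq|s-\rho|$, so $\mathrm{Ric}(\gamma',\gamma')\geq-(n-1)k$. Using $s\leq r_0+(s-\rho)_+$ for the second integral, we have
\begin{equation}\label{k}
\int_0^\infty k(s)\,ds\leq2b_1,\qquad\int_0^\infty sk(s)\,ds\leq2r_0b_1+b_0=\beta.
\end{equation}

Let $E$ be a parallel unit field along $\gamma$, and let $e=E(0)$. The path $\eta_\delta(s)=\exp_{\gamma(s)}(\delta(1-s/\ell)E(s))$ joins $\exp_x(\delta e)$ to $q$. Thus $d_q^2(\exp_x(\delta e))\leq\ell\int_0^\ell|\eta_\delta'|^2$, with equality at $\delta=0$, and the second variation formula yields
\begin{equation}\label{second}
\tfrac12D^2d_q^2(e,e)\leq1-\frac1\ell\int_0^\ell(\ell-s)^2R(\gamma',E,\gamma',E)\,ds.
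\end{equation}
Summing over an orthonormal basis and using \eqref{k}, we get the first assertion.

The same sum, for the segment $\gamma|_{[0,t]}$ run backwards, gives
$$
\tfrac12\Delta d_x^2(\gamma(t))\leq n+\frac{n-1}{t}\int_0^ts^2k(s)\,ds,\qquad0<t\leq\ell.
$$
In normal coordinates at $x$, the volume density is $J=|\det D\exp_x|$ and $\frac12Dd_x^2$ is the radial field $t\partial_t$. So the left-hand side equals $n+t\partial_t\log J$. Since $J(0)=1$,
$$
\frac{\log J(v)}{n-1}\leq\int_0^\ell\frac1{t^2}\int_0^ts^2k(s)\,ds\,dt\leq\int_0^\ell sk(s)\,ds\leq\beta.
$$
This is the second assertion.
\end{proof}

The last lemma says that a function with small Laplacian at a minimum point has small gradient on a large set. It holds on any Riemannian manifold.

\begin{lem}\label{local}
Let $V$ be an $n$-dimensional Riemannian manifold without boundary, and let $a>0$ be continuous on $V$. If $F\in C^2(V)$ has a minimum at $\bar x$ and $\Delta F(\bar x)\leq na(\bar x)$, then
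$$
\liminf_{\eps\to0}\frac1{\eps^n}\int_{\{|DF|<\eps\}}a^n\geq|B^n|.
$$
\end{lem}

\begin{proof}
The Hessian $A=D^2F(\bar x)$ is nonnegative, so $\det A\leq a(\bar x)^n$ by the arithmetic-geometric mean inequality. Restrict the integral to a normal neighbourhood of $\bar x$ and substitute $x=\exp_{\bar x}(\eps z)$. For each $z$ we have $|DF(x)|/\eps\to|Az|$. By Fatou's lemma, the lower limit is at least $a(\bar x)^n$ times the volume of $\{z:|Az|<1\}$. This volume is $|B^n|/\det A$ if $\det A>0$, and is infinite otherwise.
\end{proof}

It remains to express $\theta$ through the growth of balls. The function $h$ is convex, so $t\leq h(t)\leq th'(t)$, and hence $t\lambda\leq h''\leq t\lambda h'$. Integration shows that $h'$ increases to a limit $\kappa$ with $1+b_0\leq\kappa\leq e^{b_0}$. Then $h(t)/t\to\kappa$, and in any dimension $m$ the definition \eqref{avr} becomes
\begin{equation}\label{growth}
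\lim_{r\to\infty}\frac{|B_r(o)|}{r^m}=|B^m|\theta\kappa^{m-1}.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-dom}}]
Fix $r$ as in Lemma \ref{minimum}, and set $a=\mu f^{\frac1{n-1}}+\frac1r$. Define
$$
Z_\eps=\{(x,q)\in(\Omega\setminus\partial\Omega)\times B_{r-r_0}(o):\ q\notin\Cut(x),\ |DF_q(x)|<\eps\},
$$
which is an open set, and
$$
I_\eps=\frac1{|B^n|\eps^n}\iint_{Z_\eps}a(x)^n\,dx\,dq.
$$

\emph{First fix $x$.} If $(x,q)\in Z_\eps$, then by \eqref{grad} the vector $\exp_x^{-1}q$ lies in the ball of radius $r\eps$ about $rDu(x)$. By Lemma \ref{comparison}, these points $q$ have total volume at most $e^{(n-1)\beta}|B^n|(r\eps)^n$. Therefore
\begin{equation}\label{upper}
I_\eps\leq e^{(n-1)\beta}r^n\int_\Omega a^n.
\end{equation}

\emph{Now fix $q$} as in Lemma \ref{minimum}, and let $\bar x$ be a minimum point of $F_q$. By \eqref{grad}, $|Du(\bar x)|=d_q(\bar x)/r<1$. So \eqref{neumann} and Lemma \ref{comparison} give, at $\bar x$,
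$$
\Delta u\leq n\mu f^{\frac1{n-1}}-2(n-1)b_1,\qquad
\Delta\frac{d_q^2}{2r}\leq\frac nr+2(n-1)b_1.
$$
Adding these, we get $\Delta F_q(\bar x)\leq na(\bar x)$. We apply Lemma \ref{local} on $V=\Omega\setminus(\partial\Omega\cup\Cut(q))$ and then Fatou's lemma in $q$, to obtain
\begin{equation}\label{lower}
\liminf_{\eps\to0}I_\eps\geq|B_{r-r_0}(o)|.
\end{equation}

Together, \eqref{upper} and \eqref{lower} say that for almost every $r>r_0$,
$$
\frac{|B_{r-r_0}(o)|}{r^n}\leq e^{(n-1)\beta}\int_\Omega\Big(\mu f^{\frac1{n-1}}+\frac1r\Big)^n.
$$
Letting $r\to\infty$ through such values and using \eqref{growth}, we find
$$
\mu^n\int_\Omega f^{\frac n{n-1}}\geq|B^n|\theta\Big(\frac{\kappa}{e^\beta}\Big)^{n-1}.
$$
Insert this lower bound for $\mu$ into \eqref{mu}. Since $\kappa\geq1+b_0$, the theorem follows.
\end{proof}

\section{The case of submanifolds}

Let $M$, $\Sigma$, $f$ be as in Theorem \ref{thm-sub}, and put $m=n+p$ and $\beta=2r_0b_1+b_0$. As before, we may take $\Sigma$ connected. The vector field $X=D^\Sigma f+fH$ along $\Sigma$ has length $\sqrt{|D^\Sigma f|^2+f^2|H|^2}$. Define $\mu\geq0$ by
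\begin{equation}\label{mu-sub}
\int_{\partial\Sigma}f+\int_\Sigma|X|+2nb_1\int_\Sigma f=n\mu\int_\Sigma f^{\frac n{n-1}},
\end{equation}
and let $u\in C^2(\Sigma)$ solve
\begin{equation}\label{neumann-sub}
\left\{
\begin{aligned}
&\mathrm{div}_\Sigma(fD^\Sigma u)=n\mu f^{\frac n{n-1}}-2nb_1f-|X|&&\text{in }\Sigma,\\
&\langle D^\Sigma u,\nu\rangle=1&&\text{on }\partial\Sigma,
\end{aligned}
\right.
\end{equation}
where $\nu$ is the outward unit conormal. Again set $F_q=u+d_q^2/2r$ and $a=\mu f^{\frac1{n-1}}+\frac1r$, now as functions on $\Sigma$. For $q\notin\Cut(x)$ we have
\begin{equation}\label{grad-sub}
D^\Sigma F_q(x)=D^\Sigma u(x)-w^\top,\qquad w=\frac1r\exp_x^{-1}q,
\end{equation}
where $w=w^\top+w^\perp$ is the splitting into parts tangent and normal to $\Sigma$.

\begin{lem}\label{minimum-sub}
For almost every $r>r_0$ and almost every $q\in B_{r-r_0}(o)$, each minimum point $x$ of $F_q$ satisfies
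$$
x\notin\partial\Sigma,\qquad q\notin\Cut(x),\qquad\Delta_\Sigma F_q(x)\leq na(x).
$$
\end{lem}

\begin{proof}
The boundary is excluded exactly as in Lemma \ref{minimum}. The first variation formula now shows that a shortest geodesic $[0,r]\to M$ from $x$ to $q$ has initial velocity $w=D^\Sigma u(x)+y$ with $y\in T_x^\perp\Sigma$. If $q\in\Cut(x)$, then $(q,r)$ lies in the image of the graph $\{r=\tau(D^\Sigma u(x)+y)\}$ under the $C^1$ map
$$
T^\perp\Sigma\times\mathbb{R}\to M\times\mathbb{R},\qquad
(x,y,r)\longmapsto\big(\exp_x(rD^\Sigma u(x)+ry),r\big).
$$
Both manifolds have dimension $m+1$, so this image is again a null set.

Suppose then that $q\notin\Cut(x)$, and note that $|w|=d_q(x)/r<1$. In \eqref{second} the sectional curvature bound gives $R(\gamma',E,\gamma',E)\geq-k$. By \eqref{k}, the ambient Hessian of $d_q^2/2r$ at $x$ is therefore at most $(\frac1r+2b_1)g$. Its ambient gradient is $-w$, so at $x$
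$$
\Delta_\Sigma\frac{d_q^2}{2r}\leq\frac nr+2nb_1-\langle H,w\rangle.
$$
Combining this with \eqref{neumann-sub} and $D^\Sigma u(x)=w^\top$, we get
$$
f\Delta_\Sigma F_q\leq nfa-|X|-\langle X,w\rangle\leq nfa
$$
at $x$, as claimed.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-sub}}]
Fix $0<\sigma<1$ and $r$ as in Lemma \ref{minimum-sub}. Let $S_r=B_{r-r_0}(o)\setminus B_{\sigma r+r_0}(o)$, and define
$$
Z_\eps=\{(x,q)\in(\Sigma\setminus\partial\Sigma)\times S_r:\ q\notin\Cut(x),\ |D^\Sigma F_q(x)|<\eps\},
$$
$$
I_\eps=\frac1{|B^n|\eps^n}\iint_{Z_\eps}a(x)^n\,dx\,dq.
$$

\emph{First fix $x$.} If $(x,q)\in Z_\eps$, then the vector $w$ in \eqref{grad-sub} satisfies $\sigma\leq|w|<1$, and $w^\top$ lies in a fixed ball of radius $\eps$ in $T_x\Sigma$. For each value of $w^\top$, the possible $w^\perp$ have measure at most
$$
|B^p|\Big((1-|w^\top|^2)_+^{p/2}-(\sigma^2-|w^\top|^2)_+^{p/2}\Big)\leq\frac p2|B^p|(1-\sigma^2),
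$$
because $t\mapsto t_+^{p/2}$ is $\frac p2$-Lipschitz on $(-\infty,1]$ when $p\geq2$. The Ricci curvature of $M$ is asymptotically nonnegative, so Lemma \ref{comparison} applies in dimension $m$ and gives
$$
I_\eps\leq\frac p2|B^p|(1-\sigma^2)\,e^{(m-1)\beta}r^m\int_\Sigma a^n.
$$

\emph{Now fix $q\in S_r$} as in Lemma \ref{minimum-sub}. Lemma \ref{local} applies to $F_q$ on $V=\Sigma\setminus(\partial\Sigma\cup\Cut(q))$, and Fatou's lemma in $q$ gives
$$
\liminf_{\eps\to0}I_\eps\geq|S_r|.
$$

We compare the two bounds, divide by $r^m$ and let $r\to\infty$. By \eqref{growth},
$$
|B^m|\theta\kappa^{m-1}(1-\sigma^m)\leq\frac p2|B^p|(1-\sigma^2)\,e^{(m-1)\beta}\mu^n\int_\Sigma f^{\frac n{n-1}}.
$$
Since $(1-\sigma^m)/(1-\sigma^2)\to m/2$ as $\sigma\to1$, it follows that
$$
\mu^n\int_\Sigma f^{\frac n{n-1}}\geq\frac{m|B^m|}{p|B^p|}\,\theta\Big(\frac\kappa{e^\beta}\Big)^{m-1}.
$$
Together with \eqref{mu-sub} and $\kappa\geq1+b_0$, this proves the theorem.
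\end{proof}

\begin{rmk}\label{equality}
Both theorems were proved with $\kappa$ in place of $1+b_0$. If $\lambda\not\equiv0$, then $h(t)>t$ for $t>0$, so $\kappa=1+\int_0^\infty\lambda h>1+b_0$. The left-hand sides are then positive, and hence both inequalities are strict. Equality thus forces $b_0=b_1=0$, and, as in \cite{DLL}, its description reduces to Brendle's rigidity theorems, which we do not reprove. In particular, \cite[Theorem 1.2]{Br2} states that equality in Theorem \ref{thm-dom} with $\lambda\equiv0$ holds only if $M$ is Euclidean space, $\Omega$ is a ball and $f$ is constant.
\end{rmk}

\end{document}
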